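\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A Short Proof of Unbounded Orbits for the Penrose Kite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\pt#1{\langle #1 \rangle}

\begin{document}

\maketitle

\begin{abstract}
R. E. Schwartz answered a question of Neumann and Moser by showing, with
computer assistance, that a certain point has an unbounded outer billiards
orbit, both forwards and backwards, on the Penrose kite. We prove this theorem
by hand in a few pages. We express the dynamics through two involutions of a
half-line. The involutions turn the orbit into a path in the square grid, and
this path cannot close up because it crosses an explicit infinite staircase
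exactly once.
\end{abstract}

\section{Introduction}

\subsection{History of the Problem}

Let $K$ be a convex polygon and let $z$ be a point outside it. Draw the ray
from $z$ that touches $K$ and keeps $K$ on its right. If the ray touches $K$
at a single vertex $v$, put $F(z)=2v-z$. If it runs along a side, leave $F(z)$
undefined. The map $F$ is the {\it outer billiards map\/}, and the same recipe
applies to any convex body. B. H. Neumann [{\bf N}] described the system in the
1950s, and J. Moser [{\bf M}] made the following problem well known.

\medskip\noindent
{\bf Question:} {\it Can an outer billiards orbit be unbounded?}

\medskip\noindent
The answer depends on the shape.
\begin{itemize}
\item Orbits are bounded for sufficiently smooth, positively curved shapes
[{\bf M}], [{\bf D}], for quasirational polygons [{\bf VS}], [{\bf Ko}],
[{\bf GS}], and for trapezoids [{\bf G}].
\item Schwartz [{\bf S1}] found the first unbounded orbit, on the Penrose kite.
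His proof uses a partition of a torus into $26$ polygons and an inflation rule
for $75$ local configurations, both verified by computer. He went on to treat
all irrational kites [{\bf S2}] and the general orbit on the Penrose kite
[{\bf S3}]. These proofs are also computer-assisted.
\item Schwartz's {\it plaid model\/} [{\bf S4}], [{\bf S7}] gives another
approach to kites. The existence of unbounded plaid paths has a traditional
proof [{\bf S5}]. The link between plaid paths and outer billiards is the
Quasi-Isomorphism Theorem [{\bf S6}], which rests on two compactification
theorems and on computer calculations.
\item Unbounded orbits also exist for the half-disk [{\bf DF}] and, by a recent
preprint [{\bf So}], for $C^1$-generic centrally symmetric strictly convex
shapes.
\end{itemize}

\subsection{The Main Result}

Outer billiards commutes with affine maps, so we may use the coordinates of
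[{\bf S1}, \S 2.1]. Let $\phi$ be the golden ratio. The Penrose kite becomes
the quadrilateral $K$ with vertices
$$(0,1), \qquad (-1,0), \qquad (0,-1), \qquad (A,0); \qquad\quad
A=\phi^{-3}=\sqrt 5-2,$$
and the distinguished point of [{\bf S1}] becomes $p=(\phi^{-2},-1)$.
We give a new proof of [{\bf S1}, Theorem 1.1]:

\begin{theorem}[Schwartz]
\label{main}
For outer billiards on $K$, every forwards and backwards iterate of $p$ is
defined. The forwards orbit of $p$ is unbounded, and so is the backwards orbit.
\end{theorem}

Our proof uses no computer and none of the results listed above. It involves no
compactification, renormalization, or passage to a limit of rational kites.

\subsection{Outline of the Proof}

\begin{enumerate}
\item Half a revolution around the kite is described by a composition
$\sigma\tau$ of two explicit involutions of the half-line. This is the
{\it Reduction Lemma\/}.
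\item We place the relevant numbers, two at a time, in the unit squares of the
upper half-plane. Then $\tau$ swaps the two numbers in a square, and $\sigma$
moves each number to an adjacent square. The orbit of $p$ becomes a path
$\Gamma$ whose height measures the distance from the kite.
\item There is an infinite staircase that $\Gamma$ crosses exactly once, so
$\Gamma$ does not close up. This is the {\it Staircase Lemma\/}, the only step
that uses the arithmetic of the golden ratio.
\item To the left and to the right there are arbitrarily tall walls that
$\Gamma$ cannot cross. This is the {\it Wall Lemma\/}. It forces both ends of
$\Gamma$ to reach arbitrarily great heights.
\end{enumerate}

\subsection{Discussion}

Several of the ideas come from earlier work. The restriction to horizontal
lines of odd height, the return to a pair of rays, and the use of the kite's
mirror symmetry are taken from [{\bf S1}]. Following an orbit along its
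straight stretches is the pinwheel method of [{\bf S1}, \S 6], which has
antecedents in [{\bf GS}] and a general form in [{\bf S8}]. Drawing an orbit as
a lattice path is the idea of Schwartz's arithmetic graph.

The closest earlier work is the plaid model. Our grid picture strongly
resembles it, with the axes interchanged. In particular, our open sides play
the role of the segments carrying exactly one light point. We neither prove nor
use an identification of the two pictures. Controlling paths by lines that they
seldom cross is the theme of the Hexagrid Theorem of [{\bf S2}] and of the lines
of small capacity in [{\bf S4}], [{\bf S5}]. The principle behind Step 4, that
an orbit of this kind is periodic or else unbounded in both directions, is the
Dichotomy Theorem of [{\bf S2}].

Two things appear to be new. The first is the description by $\sigma$ and
$\tau$, which leads directly from the billiard map to the grid. The second is
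the staircase, which replaces the inflation and copying arguments. We do not
reprove the Cantor set description in [{\bf S1}, Theorem 1.2], and we do not
treat other kites.

\subsection{Organization of the Paper}

In \S 2 we state the three lemmas and deduce Theorem \ref{main} from them. We
prove the Wall Lemma in \S 3, the Staircase Lemma in \S 4, and the Reduction
Lemma in \S 5.

\section{The Proof in Broad Strokes}

\subsection{Two Involutions}

We have $A^2+4A=1$ and $0<A<1/2$. Put
$$\beta=1+A; \qquad \xi=\frac{1-A}{4}=\frac{A}{\beta}; \qquad
L=\Z+A\Z=\Z+\beta\Z.$$
Then $p=(2\xi,-1)$ and $0<\xi<A$. Throughout the paper, $\equiv$ means
congruence mod $\beta\Z$, and $\|x\|$ is the distance from $x$ to $\beta\Z$.

Since $A$ is irrational, neither $\xi$ nor $2\xi$ lies in $L$. So the cosets
$L$, $\xi+L$ and $-\xi+L$ are pairwise disjoint. Let
$$\Lambda=(\xi+L)\cup(-\xi+L); \qquad \Omega=\Lambda\cap(0,\infty).$$
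We define two involutions of $\Omega$.
\begin{itemize}
\item $\sigma(t)=t+1$ if $\lfloor t\rfloor$ is even, and $\sigma(t)=t-1$ if
$\lfloor t\rfloor$ is odd.
\item If $t\in(k\beta,(k+1)\beta)$ with $k\in\Z$, then $\tau(t)$ is the unique
number in the same interval such that $t+\tau(t)\equiv 2k+1$.
\end{itemize}
To each $t\in\Omega$ we attach the point
\begin{equation}
\label{P}
P(t)=\big(2(t-i-1),\,(-1)^i\big); \qquad i=\lfloor (t-1)/2\rfloor.
\end{equation}
Note that $P(\xi)=p$, and that the first coordinate of $P(t)$ exceeds $t-1$.

\begin{lemma}[Reduction]
For every $t\in\Omega$, the outer billiards orbit of $P(t)$ is defined in both
directions, and $P(\sigma\tau t)=F^n(P(t))$ for some $n=n(t)\geq 1$.
\end{lemma}

Set $t_n=(\sigma\tau)^n(\xi)$ for $n\in\Z$. By the Reduction Lemma, $P(t_n)$
lies on the forwards orbit of $p$ when $n\geq 0$, and on the backwards orbit
when $n\leq 0$. So Theorem \ref{main} follows once we know that
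$\{t_n\}_{n\geq 0}$ and $\{t_n\}_{n\leq 0}$ are both unbounded.

\subsection{The Grid}

For integers $m$ and $k\geq 0$, call $C(m,k)=[m-1,m]\times[k,k+1]$ a
{\it cell\/}. We place in $C(m,k)$ the two numbers
$t^{\pm}(m,k)\in(k\beta,(k+1)\beta)$ determined by
\begin{equation}
\label{cell}
t^+(m,k)\equiv k+(\xi+m); \qquad t^-(m,k)\equiv k+1-(\xi+m).
\end{equation}
Every $t\in\Omega$ is placed exactly once. Indeed, the size of $t$ determines
$k$, its coset mod $L$ determines the sign, and then its class mod $\beta$
determines $m$. The involution $\tau$ swaps the two numbers in each cell.

A {\it link\/} is an orbit of $\sigma$, that is, a pair
$\{t,t+1\}\subset\Omega$ with $\lfloor t\rfloor$ even. If $t=t^{\pm}(m,k)$ then
Equation \ref{cell} and the inequality $1<\beta$ give
\begin{equation}
\label{step}
t+1=\begin{cases}
t^{\pm}(m\pm1,k) & \text{if } t+1<(k+1)\beta,\\
t^{\pm}(m,k+1) & \text{if } t+1>(k+1)\beta.
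\end{cases}
\end{equation}
Thus a link has a sign, and it joins two adjacent cells. We say that it
{\it crosses\/} their common side. A side is crossed by at most one link of
each sign. We call the side {\it open\/} if it is crossed by exactly one link.

Consider the graph whose vertices are the cells and whose edges are the links.
Each cell holds two numbers, so each vertex has degree $2$. Hence each
component is a cycle or a bi-infinite path. Two links that cross the same side
form a component by themselves.

Let $\Gamma$ be the component containing $C(0,0)$. This cell holds $\xi$ and
$1-\xi$. The link $\{\xi,\xi+1\}$ leads to $C(1,0)$, and the link
$\{1-\xi,2-\xi\}$ leads to $C(0,1)$. Therefore $\{0\}\times[0,1]$ is open and
$\Gamma$ is not a $2$-cycle. It follows that
\begin{equation}
\label{onlyopen}
\text{$\Gamma$ crosses only open sides.}
\end{equation}

Let $c_n$ be the cell holding $t_n$. It also holds $\tau t_n$, and the link
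$\{\tau t_n,t_{n+1}\}$ joins $c_n$ to $c_{n+1}$. So the sequence $\{c_n\}$ runs
along $\Gamma$ without backtracking: it enters each cell by one link and leaves
by the other.

\subsection{Walls and the Staircase}

\begin{lemma}[Wall]
For every integer $N\geq 1$ there are infinitely many positive $m$, and
infinitely many negative $m$, such that $\{m\}\times[0,N]$ contains no open
side.
\end{lemma}

Define integers $h_j$ and $m_j$ by
$$h_{-1}=h_0=1, \quad h_{j+1}=4h_j+h_{j-1}; \qquad\quad
m_0=0, \quad m_{j+1}=m_j+h_j.$$
For $j\geq 0$ these sequences begin $1,5,21,89$ and $0,1,6,27$. The
{\it staircase\/} $\Sigma$ is the infinite polygonal path with successive
vertices
$$(m_0,0),\ (m_0,h_0),\ (m_1,h_0),\ (m_1,h_1),\ (m_2,h_1),\ (m_2,h_2),\ \ldots$$

\begin{center}
\setlength{\unitlength}{7mm}
\begin{picture}(12,9.2)(-2.5,-0.9)
\linethickness{0.2pt}
\put(-2.5,0){\line(1,0){12}}
\put(-0.12,-0.65){$0$}
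\put(0.88,-0.65){$1$}
\put(5.88,-0.65){$6$}
\put(1,-0.12){\line(0,1){0.24}}
\put(6,-0.12){\line(0,1){0.24}}
\linethickness{2.2pt}
\put(0,0){\line(0,1){1}}
\put(0,1){\line(1,0){1}}
\put(1,1){\line(0,1){4}}
\put(1,5){\line(1,0){5}}
\put(6,5){\line(0,1){3}}
\linethickness{0.6pt}
\put(-1.5,7.5){\line(1,0){1}}
\put(-0.5,0.5){\line(0,1){7}}
\put(-0.5,0.5){\line(1,0){2}}
\put(1.5,0.5){\line(0,1){4}}
\put(1.5,4.5){\line(1,0){1}}
\put(2.5,2.5){\line(0,1){2}}
\put(2.5,2.5){\line(1,0){2}}
\put(4.5,2.5){\line(0,1){2}}
\put(4.5,4.5){\line(1,0){1}}
\put(5.5,0.5){\line(0,1){4}}
\put(5.5,0.5){\line(1,0){2}}
\put(7.5,0.5){\line(0,1){7}}
\put(-0.5,0.5){\circle*{0.25}}
\put(-1.35,0.35){$c_0$}
\put(-1.2,4){$\Gamma$}
\put(3.3,5.3){$\Sigma$}
\end{picture}

{\bf Figure 2.1:} The staircase (thick) and part of $\Gamma$ (thin)
\end{center}

\begin{lemma}[Staircase]
The only open side contained in $\Sigma$ is $\{0\}\times[0,1]$.
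\end{lemma}

\subsection{Proof of Theorem \ref{main}}

The staircase divides the cells into two classes, those beneath it and the
rest. By the Staircase Lemma and (\ref{onlyopen}), exactly one edge of $\Gamma$
joins cells of different classes. A cycle has an even number of such edges.
Hence $\Gamma$ is a bi-infinite path, and the cells $c_n$ are all distinct.

Suppose that $\{t_n\}_{n\geq 0}$ is bounded, say by the integer $N\beta$
rounded down, where $N\geq 1$ is an integer. Then the cells $c_n$ with
$n\geq 0$ lie in $\R\times[0,N]$. By the Wall Lemma and (\ref{onlyopen}), they
are trapped between two walls, one on each side of $c_0$. But there are only
finitely many cells in such a rectangle. This contradiction shows that
$\{t_n\}_{n\geq 0}$ is unbounded. The same argument applies to
$\{t_n\}_{n\leq 0}$. As we saw in \S 2.1, the theorem follows.
\endproof

\section{Proof of the Wall Lemma}

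We begin with a criterion which we will also use for the staircase. The idea is
that the conditions for the two signs to cross a vertical side are mirror
images of each other. They agree when $\xi+m$ is close to a fixed point of the
reflection $x\to -x$ of $\R/\beta\Z$.

\begin{lemma}
\label{vertical}
Let $c\in\{0,\beta/2\}$ and $k\geq 0$. Suppose that $\|\xi+m-c\|<\|l-c\|$ for
every integer $l\in[kA,k+1]$. Then the side $\{m\}\times[k,k+1]$ is not open.
\end{lemma}

\startproof
Let $S$ be the set of real $t\in(k\beta,k\beta+A)$ with $\lfloor t\rfloor$
even. By Equation \ref{step}, a link of sign $+$ crosses our side if and only
if $t^+(m,k)\in S$, and a link of sign $-$ crosses it if and only if
$t^-(m+1,k)\in S$. By Equation \ref{cell}, the two conditions say that $S$
contains a number congruent to $k+(\xi+m)$, respectively $k-(\xi+m)$.

Write $\xi+m\equiv c+\eta$ with $|\eta|=\|\xi+m-c\|$. Since $-c\equiv c$, a
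link of sign $\pm$ crosses if and only if $z\pm\eta\in S$ for some
$z\equiv k+c$.

A boundary point $b$ of $S$ is $k\beta$, or $k\beta+A$, or an integer between
these two. Accordingly $b-k\equiv -k$, or $b-k\equiv-(k+1)$, or $b-k$ is an
integer in $[kA,(k+1)A]$. In each case $b-k\equiv\pm l$ for an integer
$l\in[kA,k+1]$. So for every $z\equiv k+c$ we have
$$|b-z|\geq\|\pm l-c\|=\|l-c\|>|\eta|.$$
Hence $z+\eta$ and $z-\eta$ are both in $S$ or both outside $S$. The side is
therefore crossed by two links or by none.
\endproof

Now take $c=\beta/2$. Since $\beta$ is irrational, the number
$\delta=\min\|l-\beta/2\|$, taken over the integers $0\leq l\leq N$, is
positive. For the same reason, the inequality $\|\xi+m-\beta/2\|<\delta$ holds
for infinitely many positive $m$ and infinitely many negative $m$. For these
$m$, Lemma \ref{vertical} applies to $k=0,\ldots,N-1$. This proves the Wall
Lemma.

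\section{Proof of the Staircase Lemma}

\subsection{Some Arithmetic}

Let $q_{-1}=0$, $q_0=1$ and $q_{j+1}=4q_j+q_{j-1}$. Let $d_j=(-A)^{j+1}$.
Because $A^2+4A=1$, the sequence $d_j$ obeys the same recurrence as $h_j$ and
$q_j$. Checking two initial values, we get $h_j-q_j\beta=d_j$ for $j\geq -1$
and $q_j+q_{j-1}=h_j$ for $j\geq 0$. Consequently, for $j\geq 0$,
\begin{equation}
\label{ident}
h_j\equiv d_j; \qquad\quad (h_j+h_{j-1})-h_j\beta=d_j+d_{j-1}.
\end{equation}
Also, every $h_j$ is odd. The next lemma is the classical best approximation
property of continued fractions.

\begin{lemma}
\label{best}
If $j\geq 0$ and $l$ is an integer with $0<|l|<h_j$, then $\|l\|\geq A^j$.
\end{lemma}

\startproof
By the recurrence, $(h_{j-1},q_{j-1})$ and $(h_j,q_j)$ form a basis of $\Z^2$.
Given $n\in\Z$, write $(l,n)=a(h_{j-1},q_{j-1})+b(h_j,q_j)$. The condition
$0<|l|<h_j$ forces $a\neq 0$ and $ab\leq 0$. Since $d_{j-1}$ and $d_j$ have
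opposite signs,
$|l-n\beta|=|ad_{j-1}+bd_j|\geq|d_{j-1}|=A^j$.
\endproof

Put $\eta_j=(-A)^j\xi$. The identity $\beta\xi=A$ gives
$\eta_{j+1}-\eta_j=d_j\equiv h_j$. By induction,
\begin{equation}
\label{eta}
\xi+m_j\equiv\eta_j; \qquad\quad |\eta_j|<A^{j+1}.
\end{equation}

\subsection{The Vertical Segments}

Apart from $\{0\}\times[0,1]$, every vertical side in $\Sigma$ has the form
$\{m_j\}\times[k,k+1]$ with $1\leq k<h_j$. We show that no side of this form is
open. An integer $l\in[kA,k+1]$ satisfies $0<l\leq h_j<h_{j+1}$. By Lemma
\ref{best} and Equation \ref{eta},
$$\|l\|\geq A^{j+1}>\|\xi+m_j\|.$$
So Lemma \ref{vertical} applies with $c=0$.

\subsection{The Horizontal Segments}

Every horizontal side in $\Sigma$ has the form $[m-1,m]\times\{k\}$ with
$k=h_j$ and $m_j<m\leq m_{j+1}$. We show that no link crosses such a side.
Suppose that $\{t,t+1\}$ does. Then $t<k\beta<t+1$, and $t=t^{\pm}(m,k-1)$.

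The integer $e=h_j+h_{j-1}$ is even, and Equation \ref{ident} gives
$|e-k\beta|<1$. On the other hand, $t$, $k\beta$ and $t+1$ all lie between the
consecutive even integers $\lfloor t\rfloor$ and $\lfloor t\rfloor+2$. So $e$
is one of these two integers, and some $u\in\{t,t+1\}$ lies strictly between
$k\beta$ and $e$. By Equation \ref{cell},
$$u-k\equiv\pm(\xi+m') \qquad \text{for some } m'\in\{m-1,m\}.$$

By Equation \ref{ident}, the number $u-k\beta-d_j$ is congruent to $u-k$ and
lies strictly between $-d_j=Ad_{j-1}$ and $d_{j-1}$. Changing its sign if
necessary, we obtain a number $z$ with
$$z\equiv\xi+m'; \qquad A^{j+1}<|z|<A^j; \qquad m_j\leq m'\leq m_{j+1}.$$

For $i\in\{j,j+1\}$, Equation \ref{eta} gives
$$z-\eta_i\equiv m'-m_i; \qquad\quad 0<|z-\eta_i|<A^j+A^{j+1}\leq\beta.$$
Hence $m'$ is neither $m_j$ nor $m_{j+1}$. So $0<|m'-m_i|<h_j$ for both values
of $i$, and Lemma \ref{best} gives $|z-\eta_i|\geq A^j$ for both values of $i$.
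But $\eta_j$ and $\eta_{j+1}$ have opposite signs, so one of them has the sign
of $z$. For that one, $|z-\eta_i|<|z|<A^j$. This contradiction proves the
Staircase Lemma.

\medskip\noindent
{\bf Remark:} The staircase also explains the recurrence of the backwards orbit
found in [{\bf S1}, \S 5]. The backwards half of $\Gamma$ is an infinite path
beneath $\Sigma$ starting at $C(1,0)$, so it crosses each line $x=m_j$ with
$j\geq 1$. By \S 4.2 it does so in the bottom row, and the link there is
$\{|\eta_j|,|\eta_j|+1\}$. So the backwards orbit of $p$ contains one of the
points $(2A^j\xi,\pm1)$ for each $j$, and accumulates at a vertex of the kite.

\section{Proof of the Reduction Lemma}

\subsection{The Map in Coordinates}

Write $\pt{x,k}$ for the point $(2x,2k+1)$, and let $X$ be the set of these
points with $x\in\Lambda$ and $k\in\Z$. The map $F$ is undefined along four
rays, each extending a side of $K$ beyond its counterclockwise end. These rays
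cut the line of height $2k+1$ at $x=-Ak$ and $x=A(k+1)$ when $k\geq 0$, and at
$x=k$ and $x=-k-1$ when $k\leq -1$. The following table gives $F$ on the
resulting pieces.
$$
\begin{array}{c|c|c|c}
\text{vertex} & F\pt{x,k} & \text{range if } k\geq 0 &
\text{range if } k\leq -1\\ \hline
(0,1) & \pt{-x,-k} & x<-Ak & x<k\\
(A,0) & \pt{A-x,-k-1} & -Ak<x<A(k+1) & \text{none}\\
(-1,0) & \pt{-1-x,-k-1} & \text{none} & k<x<-k-1\\
(0,-1) & \pt{-x,-k-2} & x>A(k+1) & x>-k-1
\end{array}
$$
All the cut points lie in $L$, which is disjoint from $\Lambda$. Also,
$\Lambda$ is invariant under negation and under translation by $L$. So $F$ is
defined on $X$ and maps $X$ into itself.

The reflection $\rho\pt{x,k}=\pt{x,-k-1}$ in the horizontal axis preserves $K$
and $X$ and reverses orientation. Hence $\rho F\rho=F^{-1}$, and $F$ is a
bijection of $X$. Since $P(t)\in X$, this proves the first assertion of the
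Reduction Lemma.

For $k\geq -1$, two uses of the table give
\begin{align}
F^2\pt{x,k}&=\pt{x,k+2} && \text{if } x>k+2, \label{up}\\
F^2\pt{x,k}&=\pt{x-1,k+1} && \text{if } A(k+1)<x<k+2. \label{diag}
\end{align}
In both cases the first step leads to $\pt{-x,-k-2}$. The second step uses the
vertex $(0,1)$ in the first case and $(-1,0)$ in the second.

\subsection{Half a Revolution}

Starting from $P(t)$, the $F^2$-orbit moves up, then diagonally, then
horizontally over the kite. We follow these three stretches and get the rest by
symmetry. Define
$$M(t)=\pt{t-k-1,k}; \qquad k=\lfloor t/\beta\rfloor.$$

\begin{lemma}
\label{climb}
$M(t)=F^{2a}(P(t))$ for some $a\geq 0$.
\end{lemma}

\startproof
Let $i$ be as in Equation \ref{P}, so that $i\geq -1$ and $2i+1<t<2i+3$. Let
$x=t-i-1$. Then $P(t)=\pt{x,\epsilon}$, where $\epsilon\in\{-1,0\}$ has the
parity of $i$. Since $x>i$, repeated use of Equation \ref{up} carries this
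point to $\pt{t-i-1,i}$.

Since $\beta<2$ and $t>0$, we have $i\beta<t$, and so $i\leq k$. For
$i\leq l<k$ we have $(l+1)\beta<t<2l+3$, which says that
$A(l+1)<t-l-1<l+2$. So Equation \ref{diag} carries $\pt{t-l-1,l}$ to
$\pt{t-l-2,l+1}$. After $k-i$ such steps we reach $M(t)$.
\endproof

\begin{lemma}
\label{across}
$\rho M(\tau t)=F^{2r-1}(M(t))$ for some $r\geq 0$. If $r=0$ then $M(t)$ has
negative first coordinate.
\end{lemma}

\startproof
Write $M(t)=\pt{x,k}$ and $M(\tau t)=\pt{x',k}$. By the definition of $\tau$,
both $x$ and $x'$ lie in the interval $J=(Ak-1,A(k+1))$ of length $\beta$, and
$x'\equiv -1-x$. Put $x_s=x-s\beta$, and let $r\geq 0$ be the least integer
with $x_r<-Ak$. The second statement is then clear.

The table gives
\begin{align*}
F\pt{x_s,k}&=\pt{-1-x_{s+1},-k-1} && \text{if } -Ak<x_s<A(k+1),\\
F\pt{-1-x_s,-k-1}&=\pt{x_s,k} && \text{if } -k-1<x_s<k.
\end{align*}
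The first rule applies for $0\leq s<r$. The second applies for $0<s<r$, because
then $-Ak<x_s<Ak-1$. So for $r\geq 1$ we have
\begin{equation}
\label{exit}
F^{2r-1}\pt{x,k}=\pt{-1-x_r,-k-1}.
\end{equation}
If $r=0$ then $Ak-1<x_0<-Ak$. So the second rule applies with $s=0$, and
Equation \ref{exit} again holds.

In either case $-Ak-\beta<x_r<-Ak$, which says that $-1-x_r\in J$. Since
$-1-x_r\equiv x'$, we get $-1-x_r=x'$. Thus the right side of Equation
\ref{exit} is $\rho M(\tau t)$.
\endproof

\subsection{The End of the Proof}

If $\lfloor t\rfloor$ is even, replacing $t$ by $t+1$ increases the integer $i$
in Equation \ref{P} by $1$. This preserves the first coordinate of $P(t)$ and
negates the second. Hence $P\circ\sigma=\rho\circ P$.

By Lemma \ref{climb} there are $a,b\geq 0$ with $M(t)=F^{2a}P(t)$ and
$M(\tau t)=F^{2b}P(\tau t)$. Using $\rho F\rho=F^{-1}$ and Lemma \ref{across},
we get
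$$P(\sigma\tau t)=\rho P(\tau t)=\rho F^{-2b}M(\tau t)
=F^{2b}\rho M(\tau t)=F^{2b+2r-1+2a}P(t).$$
It remains to see that the exponent is positive. This is clear if $r\geq 1$. If
$r=0$ then $M(t)$ has negative first coordinate, whereas $P(t)$ always has
positive first coordinate, so $a\geq 1$. This proves the Reduction Lemma and
completes the proof of Theorem \ref{main}.

\section{References}

{\parindent=0pt \parskip=7pt

[{\bf D}] R. Douady, {\it Th\`ese de 3-\`eme cycle\/}, Universit\'e de Paris 7
(1982)

[{\bf DF}] D. Dolgopyat and B. Fayad, {\it Unbounded orbits for semicircular
outer billiard\/}, Ann. Henri Poincar\'e {\bf 10} (2009) 357--375

[{\bf G}] D. Genin, {\it Regular and Chaotic Dynamics of Outer Billiards\/},
Ph.D. thesis, Penn State (2005)

[{\bf GS}] E. Gutkin and N. Sim\'anyi, {\it Dual polygonal billiards and
necklace dynamics\/}, Comm. Math. Phys. {\bf 143} (1992) 431--449

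[{\bf Ko}] R. Ko{\l}odziej, {\it The antibilliard outside a polygon\/}, Bull.
Polish Acad. Sci. Math. {\bf 37} (1989) 163--168

[{\bf M}] J. Moser, {\it Stable and Random Motions in Dynamical Systems\/},
Annals of Math. Studies {\bf 77}, Princeton University Press (1973)

[{\bf N}] B. H. Neumann, {\it Sharing ham and eggs\/}, Iota, Manchester
University (1959)

[{\bf S1}] R. E. Schwartz, {\it Unbounded orbits for outer billiards\/},
J. Mod. Dyn. {\bf 1} (2007) 371--424; arXiv:math/0702073

[{\bf S2}] R. E. Schwartz, {\it Outer Billiards on Kites\/}, Annals of Math.
Studies {\bf 171}, Princeton University Press (2009); arXiv:0709.1229

[{\bf S3}] R. E. Schwartz, {\it Outer billiards on the Penrose kite:
compactification and renormalization\/}, arXiv:1102.4635

[{\bf S4}] R. E. Schwartz, {\it Introducing the plaid model\/},
arXiv:1506.01202

[{\bf S5}] R. E. Schwartz, {\it Unbounded orbits for the plaid model\/},
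arXiv:1507.03284

[{\bf S6}] R. E. Schwartz, {\it The plaid model and outer billiards on
kites\/}, arXiv:1511.09091

[{\bf S7}] R. E. Schwartz, {\it The Plaid Model\/}, Annals of Math. Studies
{\bf 198}, Princeton University Press (2019)

[{\bf S8}] R. E. Schwartz, {\it Outer billiards and the pinwheel map\/},
arXiv:1004.3025

[{\bf So}] A. Sorrentino, {\it Unbounded orbits in $C^1$-generic centrally
symmetric strictly convex outer billiards\/}, arXiv:2610.06418

[{\bf VS}] F. Vivaldi and A. Shaidenko, {\it Global stability of a class of
discontinuous dual billiards\/}, Comm. Math. Phys. {\bf 110} (1987) 625--640

}

\end{document}
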